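# Resolutions by Koszul modules compute the linearity defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. D. Nguyen proved that if $R\to S$ is a surjection of noetherian local rings and $S$ is a Koszul $R$-module, then every finitely generated $S$-module has the same linearity defect over $R$ as over $S$. We give a short proof from the definitions, by showing that the homology of the linear part can be computed from any minimal resolution by Koszul modules. The proof also shows that the linear parts over $R$ and over $S$ are quasi-isomorphic.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative noetherian local ring, $R$-modules are finitely generated, and complexes vanish in negative degrees.

Call a complex $X$ of $R$-modules *minimal* if $\partial X\subseteq \mathfrak mX$. Its terms need not be free. Its *linear part* is the complex of $\operatorname{gr}R$-modules with terms
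$$
(\operatorname{lin}X)_i=\operatorname{gr}X_i=\bigoplus_{s\ge0}\mathfrak m^sX_i/\mathfrak m^{s+1}X_i ,
$$
where the $s$-th summand has internal degree $i+s$. The differential sends the class of $x\in\mathfrak m^sX_i$ to the class of $\partial x$ in $\mathfrak m^{s+1}X_{i-1}/\mathfrak m^{s+2}X_{i-1}$.

Let $F$ be the minimal free resolution of a module $N$. Following Herzog and Iyengar [HI], the *linearity defect* of $N$ is
$$
\operatorname{ld}_RN=\sup\{i: H_i(\operatorname{lin}F)\ne0\},
$$
with $\operatorname{ld}_R0=0$. The module $N$ is *Koszul* if $\operatorname{ld}_RN=0$. The ring $R$ is *absolutely Koszul* if every module has finite linearity defect. We write $\operatorname{gl\,ld}R=\sup_N\operatorname{ld}_RN$.

Our aim is a simple proof of the following theorem.

**Theorem A** (Nguyen [N, Theorem 5.2]). *Let $R\to S$ be a surjection of local rings with $\operatorname{ld}_RS=0$. Then*
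$$
\operatorname{ld}_RN=\operatorname{ld}_SN
$$
*for every finitely generated $S$-module $N$. In particular $\operatorname{gl\,ld}S\le\operatorname{gl\,ld}R$, and if $R$ is absolutely Koszul then so is $S$.*

Nguyen used it to answer a question of Conca, Iyengar, Nguyen and Römer [CINR, Remark 3.10] on specializations of absolutely Koszul rings.

### The known proof

The only earlier proof that I know is the one in [N]. It has three parts.

1. Şega's characterization of the linearity defect by the maps $\operatorname{Tor}^R_i(R/\mathfrak m^{s+1},N)\to\operatorname{Tor}^R_i(R/\mathfrak m^s,N)$ [Ş, Theorem 2.2] is combined with a rigidity lemma and diagram chases. This gives bounds along short exact sequences [N, Lemma 2.8, Proposition 2.5, Theorem 3.5].
2. Those bounds do not distinguish defect $0$ from defect $1$. A separate argument therefore shows that $N$ is Koszul over $R$ if and only if it is Koszul over $S$. It uses both directions of the characterization of Koszul modules by linear resolutions of $\operatorname{gr}N$ [HI, Proposition 1.5], and the change-of-rings theorem for regularity [CDR, Proposition 3.3].
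3. An induction on the defect, with a separate case for infinite defect, finishes the proof.

### What is new

We replace this argument by one statement about a single ring.

**Theorem B.** *Let $G$ be a minimal complex of Koszul $R$-modules that resolves $N$. Let $F$ be the minimal free resolution of $N$, and let $\varphi\colon F\to G$ lift the identity of $N$. Then $\operatorname{lin}\varphi\colon\operatorname{lin}F\to\operatorname{lin}G$ is a quasi-isomorphism.*

**Proof of Theorem A from Theorem B.** Let $G$ be the minimal $S$-free resolution of $N$. Its terms are finite direct sums of copies of $S$, so they are Koszul over $R$. The maximal ideal of $S$ is $\mathfrak mS$, so $G$ is minimal over $R$ and has the same linear part over both rings. By Theorem B, $H_i(\operatorname{lin}F)\cong H_i(\operatorname{lin}G)$ for all $i$. Hence $\operatorname{ld}_RN=\operatorname{ld}_SN$, and the other assertions follow. ∎

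The conclusion is stronger than Theorem A: all homology modules of the two linear parts agree, even when the defect is infinite.

Section 2 proves Theorem B using only the comparison theorem for resolutions, uniqueness of minimal free resolutions, and long exact homology sequences. It needs no Tor criterion, no regularity, and no case distinction on the defect. Section 3, which is not needed for Theorem A, gives short proofs of the three principal results of [N] on exact sequences.

Some ingredients have precedents. Part (a) of Lemma 1 below is the syzygy condition studied in [GM] and [MZ], and part (b) is contained in [HI, Proposition 1.5]. Both are proved here. Passing to the first syzygy over $S$ is Nguyen's idea, and Step 1 below is a chain-level form of the Tor-vanishing in the proof of [N, Theorem 3.5]. Nguyen and Vu used linear parts of mapping cones in [NV, Proposition 4.3]. The simplification comes from applying dimension shifting to the comparison map $\operatorname{lin}\varphi$ instead of the number $\operatorname{ld}$. The induction then has a trivial base case, and part 2 of the known proof disappears.

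## 2. Proof of Theorem B

A chain map $f$ of minimal complexes induces a chain map $\operatorname{lin}f$ with components $\operatorname{gr}f_i$. Since $\operatorname{gr}$ is additive, $\operatorname{lin}$ preserves short exact sequences that split in each degree. A module $P$, placed in degree $0$, is a minimal complex with linear part $\operatorname{gr}P$. We write $\Sigma X$ for the complex with $(\Sigma X)_i=X_{i-1}$ and the same differential as $X$, without a change of sign.

**Lemma 1.** *Let $\varepsilon\colon E\to P$ be the minimal free resolution of a Koszul module. Then:*

(a) *$\partial E_i\cap\mathfrak m^{s+1}E_{i-1}=\partial(\mathfrak m^sE_i)$ for all $i\ge1$ and $s\ge0$;*

(b) *$\operatorname{lin}\varepsilon\colon\operatorname{lin}E\to\operatorname{gr}P$ is a quasi-isomorphism.*

*Proof.* (a) Minimality gives the inclusion $\supseteq$ and the case $s=0$. Let $s\ge1$ and let $y$ lie in the left side. By induction on $s$, we have $y=\partial x$ with $x\in\mathfrak m^{s-1}E_i$. The class of $x$ in $\mathfrak m^{s-1}E_i/\mathfrak m^sE_i$ is a cycle of $\operatorname{lin}E$, hence a boundary. Thus $x\in\partial E_{i+1}+\mathfrak m^sE_i$, and so $y\in\partial(\mathfrak m^sE_i)$.

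(b) Only $H_0$ is in question. The map $\operatorname{gr}E_0\to\operatorname{gr}P$ is onto, since $\varepsilon(\mathfrak m^sE_0)=\mathfrak m^sP$ for all $s$. Suppose $x\in\mathfrak m^sE_0$ and $\varepsilon x\in\mathfrak m^{s+1}P$. After changing $x$ by an element of $\mathfrak m^{s+1}E_0$, we may assume $\varepsilon x=0$, that is, $x\in\partial E_1$. If $s=0$, the class of $x$ is zero by minimality. If $s\ge1$, it is a boundary by (a). ∎

**Proof of Theorem B.** Two lifts $F\to G$ of the identity differ by a map $\partial h+h\partial$. This map has image in $\mathfrak mG$, so the two lifts have the same linear part. Since $F$ is unique up to isomorphism, we may choose both $F$ and $\varphi$ as we like.

Put $G'_i=G_{i+1}$ for $i\ge0$. Then $G'$ is a minimal complex of Koszul modules that resolves $M=\partial G_1\subseteq\mathfrak mG_0$. Let $F'$ be the minimal free resolution of $M$, and let $\varphi'\colon F'\to G'$ lift the identity of $M$. Let $\varepsilon\colon E\to G_0$ be the minimal free resolution of $G_0$.

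*Step 1: lift into $\mathfrak mE$.* We construct maps $\alpha_i\colon F'_i\to\mathfrak mE_i$ such that
$$
\varepsilon\alpha_0=\partial^G\varphi'_0,\qquad \partial\alpha_i=-\alpha_{i-1}\partial\quad(i\ge1).
$$
The map $\alpha_0$ exists because $F'_0$ is free and $M\subseteq\mathfrak mG_0=\varepsilon(\mathfrak mE_0)$. Suppose $\alpha_0,\dots,\alpha_{i-1}$ are given. The image of $\alpha_{i-1}\partial$ lies in $\mathfrak m^2E_{i-1}$, and it is killed by $\partial$ (by $\varepsilon$ if $i=1$). So it lies in
$$
\partial E_i\cap\mathfrak m^2E_{i-1}=\partial(\mathfrak mE_i),
$$
where the equality is Lemma 1(a). Since $F'_i$ is free, $\alpha_i$ exists.

*Step 2: assemble $F$ and $\varphi$.* Define
$$
F_i=E_i\oplus F'_{i-1},\qquad\partial(e,f)=(\partial e+\alpha f,\ \partial f).
$$
Set $\varphi_0=\varepsilon$, and $\varphi_i(e,f)=\varphi'_{i-1}(f)$ for $i\ge1$. By Step 1, $F$ is a minimal complex of free modules and $\varphi\colon F\to G$ is a chain map. They fit into a commutative diagram whose rows are split exact in each degree:
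$$
\begin{array}{ccccccccc}
0&\to&E&\to&F&\to&\Sigma F'&\to&0\\
&&\downarrow{\scriptstyle\varepsilon}&&\downarrow{\scriptstyle\varphi}&&\downarrow{\scriptstyle\Sigma\varphi'}\\
0&\to&G_0&\to&G&\to&\Sigma G'&\to&0.
\end{array}
$$
The outer vertical maps are quasi-isomorphisms, hence so is $\varphi$. Thus $F$, augmented through $\varphi_0$, is the minimal free resolution of $N$, and $\varphi$ lifts the identity.

*Step 3: shift dimension.* Apply $\operatorname{lin}$ to the diagram. The rows stay exact, so the mapping cones of the vertical maps form an exact sequence
$$
0\to\operatorname{Cone}(\operatorname{lin}\varepsilon)\to\operatorname{Cone}(\operatorname{lin}\varphi)\to\Sigma\operatorname{Cone}(\operatorname{lin}\varphi')\to0 .
$$
The first cone is exact by Lemma 1(b). Therefore
$$
H_i(\operatorname{Cone}(\operatorname{lin}\varphi))\cong H_{i-1}(\operatorname{Cone}(\operatorname{lin}\varphi'))\qquad\text{for all } i.
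$$
The map $\varphi'$ satisfies the same hypotheses as $\varphi$, and all these cones vanish in negative degrees. Induction on $i$, for all $G$ simultaneously, gives $H_i(\operatorname{Cone}(\operatorname{lin}\varphi))=0$ for every $i$. ∎

This completes the proof of Theorem A.

**Remarks.**

1. The same proof works for graded modules over standard graded algebras. Every lift is taken along a surjection of graded modules, so it can be chosen homogeneous.
2. Surjectivity of $R\to S$ was used only to know that $S$ is a finite $R$-module with maximal ideal $\mathfrak mS$. Theorem A holds with this weaker assumption in place of surjectivity.
3. Let $x\in\mathfrak m\setminus\mathfrak m^2$ have initial form regular on $\operatorname{gr}R$. Then $x$ is regular on $R$, and $0\to R\xrightarrow{x}R\to0$ is a minimal resolution of $R/(x)$ whose linear part has $H_1=0$. So $R/(x)$ is absolutely Koszul whenever $R$ is. This is [N, Corollary 5.6].

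## 3. The results on exact sequences

Fix an exact sequence of nonzero $R$-modules
$$
0\to M\to P\to N\to0.
$$
For a module $X$, let $F^X$ be its minimal free resolution. Put $LX=\operatorname{lin}F^X$ and $T_iX=\operatorname{Tor}^R_i(k,X)=F^X_i/\mathfrak mF^X_i$.

The cone of a lift $F^M\to F^P$ is a free resolution of $N$, so it is homotopy equivalent to $F^N$. This gives chain maps
$$
F^M\to F^P\to F^N\to\Sigma F^M\to\Sigma F^P
$$
whose reductions modulo $\mathfrak m$ are, up to sign, the maps in the long exact Tor sequence. For a map $f$ of free modules we have $\operatorname{gr}f=\operatorname{gr}R\otimes_k(k\otimes_Rf)$. Hence the components of the chain maps
$$
LM\to LP\to LN\to\Sigma LM\to\Sigma LP\tag{1}
$$
form, up to sign, the long exact Tor sequence tensored over $k$ with $\operatorname{gr}R$.

**Proposition 2** ([N, Proposition 2.5]). *Let $d_M$, $d_P$, $d_N$ be the least integers $d\ge0$ such that, respectively, the maps*
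$$
T_{i+1}N\to T_iM,\qquad T_iM\to T_iP,\qquad T_iP\to T_iN
$$
*vanish for all $i\ge d$, with value $\infty$ if there is no such integer. Then*
$$
\begin{aligned}
\operatorname{ld}N&\le\max\{\min\{d_P,d_M+1\},\ \operatorname{ld}P,\ \operatorname{ld}M+1\},\\
\operatorname{ld}P&\le\max\{\min\{d_M,d_N\},\ \operatorname{ld}M,\ \operatorname{ld}N\},\\
\operatorname{ld}M&\le\max\{\min\{d_N-1,d_P\},\ \operatorname{ld}N-1,\ \operatorname{ld}P\}.
\end{aligned}
$$

*Proof.* Let $U\to V\to W$ be the first, middle or last three consecutive terms of (1), and let $d$ be $d_M$, $d_P$ or $d_N$ accordingly. The bounds involving $d$ are vacuous if $d=\infty$, so assume $d$ is finite. Then $0\to U_j\to V_j\to W_j$ is exact for $j\ge d$, and its last map is onto for $j>d$.

Delete all terms in degrees below $d$, and replace $W_d$ by the image of $V_d$. This gives a short exact sequence of complexes and changes no homology in degrees above $d$. Writing $h(X)=\sup\{i:H_i(X)\neq0\}$, we obtain from the long exact sequence
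$$
h(V)\le\max\{d,\,h(U),\,h(W)\},\qquad h(W)\le\max\{d+1,\,h(V),\,h(U)+1\}.
$$
The three choices of $(U,V,W,d)$ give exactly the six asserted bounds. ∎

For the next two results, suppose $M\subseteq\mathfrak m^cP$. The induced maps $\mathfrak m^sM/\mathfrak m^{s+1}M\to\mathfrak m^{s+c}P/\mathfrak m^{s+c+1}P$ define a map $\operatorname{gr}M\to\operatorname{gr}P$. Induction on $s$ shows that
$$
\operatorname{gr}M\to\operatorname{gr}P\text{ is injective}\iff M\cap\mathfrak m^{s+c}P=\mathfrak m^sM\text{ for all }s\ge0.\tag{2}
$$

**Proposition 3** ([N, Theorem 3.1]; the last assertion goes back to [GM]). *Suppose $M$ is Koszul and $M\cap\mathfrak mP=\mathfrak mM$. Then*
$$
\operatorname{ld}P\le\operatorname{ld}N\le\max\{\operatorname{ld}P,1\}.
$$
*Moreover, $N$ is Koszul if and only if $P$ is Koszul and $M\cap\mathfrak m^sP=\mathfrak m^sM$ for all $s\ge1$.*

*Proof.* We show by induction on $i$ that $T_iM\to T_iP$ is injective, or equivalently that $(LM)_i\to(LP)_i$ is injective. The case $i=0$ is the hypothesis. For $i\ge1$, the summand $T_iM$ of $(LM)_i$ contains no nonzero boundary. As $M$ is Koszul, it contains no nonzero cycle. So the composite $T_iM\to(LM)_{i-1}\to(LP)_{i-1}$ is injective. It factors through $T_iM\to T_iP$, which completes the induction.

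By (1), the sequence $0\to LM\to LP\to LN\to0$ is therefore exact. It gives $H_i(LP)\cong H_i(LN)$ for $i\ge2$, and an exact sequence
$$
0\to H_1(LP)\to H_1(LN)\to H_0(LM)\to H_0(LP).
$$
The inequalities follow. When $P$ is Koszul, Lemma 1(b) identifies the last map with $\operatorname{gr}M\to\operatorname{gr}P$. Now apply (2) with $c=0$. ∎

**Proposition 4** ([N, Theorem 3.5]). *Suppose $P$ is Koszul and $M\subseteq\mathfrak mP$. Then*
$$
\operatorname{ld}N-1\le\operatorname{ld}M\le\max\{0,\operatorname{ld}N-1\}.
$$
*Moreover, $N$ is Koszul if and only if $M$ is Koszul and $M\cap\mathfrak m^{s+1}P=\mathfrak m^sM$ for all $s\ge0$.*

*Proof.* Apply Theorem B to the resolution $\cdots\to F^M_1\to F^M_0\to P$ of $N$. It gives
$$
H_{i+1}(LN)\cong H_i(LM)\quad(i\ge1),\qquad H_1(LN)\cong\ker\bigl(H_0(LM)\to\operatorname{gr}P\bigr).
$$
The inequalities follow. When $M$ is Koszul, $H_0(LM)=\operatorname{gr}M$ by Lemma 1(b). Now apply (2) with $c=1$. ∎
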